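# Exact Hawking Spectrum and Thermodynamics of Horndeski Black Holes with Generalized Uncertainty Principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corrections to Hawking radiation from the Generalized Uncertainty Principle (GUP) are usually estimated from an inequality or from a truncated WKB expansion. We treat the commutator with minimal length, minimal momentum and a linear momentum term as an operator relation, and solve the outgoing mode equation on a static shift symmetric Horndeski black hole. No WKB or near-horizon approximation is made. The emission factors of all horizons are the roots of one explicit theta function equation. This equation gives the low-frequency temperature exactly, and hence the entropy and heat capacity. The minimal length enters the temperature only through a bounded positive factor, so it imposes no minimal radius. We also sum the tunneling exponent to all orders, with an exponentially small error, and use it to compute semiclassical correlations between emitted quanta.

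**PACS:** 04.50.Kd, 04.60.Bc, 04.70.Dy

**Key Words:** Horndeski Theory, Generalized Uncertainty Principle, Hawking Radiation, Exact Solutions.

## 1 Introduction

Black hole singularities and the nature of dark energy have led to many extensions of General Relativity. Among those with one additional scalar field, Horndeski theory [1] contains every model whose field equations are of second order. Its shift symmetric sector has static black holes with scalar hair, found by Babichev, Charmousis and Lehébel [2]. The temperature and first law of Horndeski black holes are discussed in [3, 4].

A second expected departure from classical gravity is a limit on the resolution of distances. The GUP models it by deforming the canonical commutator, and a minimal momentum can be included in the same way [5, 6]. Three methods have been used to apply this to black holes. The first sets the position uncertainty equal to the horizon size and reads a temperature from the inequality. It predicts a remnant [7], and has been extended to minimal momentum [8, 9] and recently to general combinations of the two cutoffs [10]. The second deforms the WKB tunneling calculation. In the Parikh–Wilczek approach [11], this has been done by replacing the momentum in the bracket with the particle energy [12], although the momentum diverges at the horizon. In the Hamilton–Jacobi approach one usually keeps the leading correction [13, 14]. Seifi and Sefiedgar [15] applied the inequality and the method of [12] to the black hole of [2]. The third method solves the deformed wave equation. Brout, Gabriel, Lubo and Spindel [16] did this for a minimal length alone, in the near-horizon limit of the Schwarzschild metric. Theirs is the closest earlier calculation to ours.

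In this paper we solve the mode equation of [16] for the complete commutator and metric function of [15]. We first derive the exact emission factors, then the temperature, entropy and heat capacity, and finally the all-order tunneling rate and the correlations. The solution includes the coupling between different horizons, which was left open in [15]. The method uses Kempf's oscillator representation [5], a linear system of Demkov–Osherov type [17], and Birkhoff's idea of computing the determinant of a connection matrix [18].

## 2 Horndeski Theory

With $Y=-(\partial\phi)^2/2$, the action considered in [2, 15] is

$$
I=\int d^4x\sqrt{-g}\,\Big\{G_2+G_4R+G_{4Y}\big[(\Box\phi)^2-(\nabla_\mu\nabla_\nu\phi)^2\big]\Big\},\tag{1}
$$

where $G_2=\eta Y-2\Lambda$ and $G_4=\zeta+\gamma\sqrt{-Y}$. We set $\hbar=c=G=k_B=1$. In terms of the advanced time $t$, the static solution is [2]

$$
ds^2=-f\,dt^2+2\,dt\,dr+r^2d\Omega^2,\qquad f=1-\frac{2M}{r}-\frac{Q}{r^2}-\frac{\tilde\Lambda}{3}r^2,\tag{2}
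$$

with $Q=\gamma^2/(2\zeta\eta)$ and $\tilde\Lambda=\Lambda/\zeta$.

The function $f$ has $N\le4$ zeros $r_j$, real or complex. We assume that they are simple and put $\kappa_j=f'(r_j)/2$. At the event horizon $r_+$,

$$
\kappa=\frac{r_+^2+Q-\tilde\Lambda r_+^4}{2r_+^3}>0,\qquad dM=\kappa\,r_+\,dr_+ .\tag{3}
$$

The radiation is a massless, minimally coupled test scalar. As in [16], we keep the $s$-wave and omit the potential barrier responsible for greybody factors. An outgoing mode $e^{-i\omega t}\psi(r)$ with $\omega>0$ then satisfies

$$
p\,\psi=\frac{\omega}{w(r)}\,\psi,\qquad w=\frac f2,\tag{4}
$$

where $p=-i\partial_r$ before the deformation. The solution below uses only the fact that $1/w$ is a real rational function with simple poles, bounded at infinity.

## 3 Thermodynamics of Horndeski Black Holes

We impose the commutator

$$
[r,p]=iF(r,p),\qquad F=1-\lambda ap+a^2p^2+b^2r^2,\tag{5}
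$$

where $a=\alpha\ell_p>0$, $b=\beta\ell_p>0$, $ab<1$ and $|\lambda|<2$. The algebra of [12, 15] has $\lambda=1$, and that of [5] has $\lambda=0$. Define

$$
\sigma=\sqrt{1-\lambda^2/4},\qquad \epsilon=\operatorname{artanh}(ab),\qquad q=e^{-2\epsilon}=\frac{1-ab}{1+ab},\qquad \xi=\frac{ab}{\epsilon}.\tag{6}
$$

The operators $X=br/\sigma$ and $P=(ap-\lambda/2)/\sigma$ obey $[X,P]=iab(1+X^2+P^2)$. For $Z=X+iP$ this reads $1+Z^\dagger Z=q(1+ZZ^\dagger)$. Its Fock representation [5] acts on sequences $(\psi_n)_{n\ge0}$ by

$$
(Z\psi)_n=c_{n+1}\psi_{n+1},\qquad (Z^\dagger\psi)_n=c_n\psi_{n-1},\qquad c_n=\sqrt{q^{-n}-1}.\tag{7}
$$

Here $r$ ranges over the whole line, and $f$ is continued as a rational function.

### 3.1 Outgoing Modes

In the new variables Eq. (4) is $P\psi=K(X)\psi$, where

$$
K=\frac1\sigma\Big(\frac{a\omega}{w}-\frac\lambda2\Big)=K_\infty+\sum_{j=1}^N\frac{\nu_j}{X-X_j},\qquad X_j=\frac{br_j}{\sigma},\qquad \nu_j=\frac{ab\,\omega}{\sigma^2\kappa_j}.\tag{8}
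$$

Put $\psi^0=\psi$ and introduce one auxiliary vector $\psi^j$ for each pole:

$$
(P-K_\infty)\psi^0=\sum_j\nu_j\psi^j,\qquad (X-X_j)\psi^j=\psi^0 .\tag{9}
$$

The column $\Psi_n=(\psi^0_n,\dots,\psi^N_n)^T$ then obeys

$$
c_{n+1}\Psi_{n+1}=c_nJ\Psi_{n-1}+L\Psi_n,\tag{10}
$$

where

$$
J=\operatorname{diag}(1,-1,\dots,-1),\qquad L=2\begin{pmatrix}iK_\infty&i\nu^T\\ \mathbf 1&\operatorname{diag}(X_j)\end{pmatrix},
$$

and $\mathbf 1$ is a column of ones. Since $c_0=0$, the solutions are parametrized by $\Psi_0\in\mathbb C^{N+1}$.

To find their behavior at large $n$, set $\tilde\Psi_n=q^{-n/4}\Psi_n$. Equation (10) gives

$$
\tilde\Psi_{n+1}=J\tilde\Psi_{n-1}+O\big(q^{n/2}(|\tilde\Psi_n|+|\tilde\Psi_{n-1}|)\big).
$$

The matrix $J$ is unitary and $q^{n/2}$ is summable, so $\tilde\Psi_n$ is bounded. The same relation then shows that $J^m\tilde\Psi_{2m}$ and $J^m\tilde\Psi_{2m+1}$ converge. Hence

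$$
\begin{aligned}
\psi^0_n&=q^{n/4}\big[A_++(-1)^{n+1}A_-+o(1)\big],\\
\psi^j_n&=q^{n/4}\big[i^{\,n+1}B_j^++(-i)^{n+1}B_j^-+o(1)\big],
\end{aligned}\tag{11}
$$

with amplitudes linear in $\Psi_0$.

On a tail $q^{n/4}e^{in\theta}$, the operator $X+iP$ acts as $e^{i\theta}$ times a large positive number. Thus $A_\pm$ are the amplitudes at $r\to\pm\infty$, and $B_j^\pm$ are the amplitudes of the blueshifted waves at $p\to\pm\infty$.

When all $r_j$ are real, Eq. (9) gives

$$
\operatorname{Im}\sum_{n\le m}\Big[\bar\psi^0_n(P\psi^0)_n+\sum_j\nu_j\bar\psi^j_n(X\psi^j)_n\Big]=0 .
$$

By Eq. (7), this sum telescopes to

$$
\frac{c_{m+1}}2\Big[-\operatorname{Re}(\bar\psi^0_m\psi^0_{m+1})+\sum_j\nu_j\operatorname{Im}(\bar\psi^j_m\psi^j_{m+1})\Big].
$$

Letting $m\to\infty$, we obtain conservation of the Klein–Gordon flux,

$$
|A_+|^2-|A_-|^2=\sum_j\nu_j\big(|B_j^+|^2-|B_j^-|^2\big).\tag{12}
$$

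Following Damour and Ruffini [19], we measure emission by the negative momentum content of a wave that is absent on the interior side. We call a nonzero solution an *exterior mode*, with *emission factor* $\Gamma$, if

$$
A_-=0,\qquad B_j^-=\rho\,B_j^+\ \text{ for all }j,\qquad \Gamma=|\rho|^2 .\tag{13}
$$

For one horizon, Eq. (12) is then the Bogoliubov normalization, and the occupation number is $\Gamma/(1-\Gamma)$.

For several horizons, the use of a common $\rho$ is part of our definition. The operator $X$ needs a boundary condition at $p=\pm\infty$ before $(X-X_j)^{-1}$ has a meaning (compare [20]). A common $\rho$ means that the same position operator appears in every term of Eq. (8).

This definition gives the standard result without deformation. In that case a wave vanishing to the left of a real zero $r_j$ starts as $(r-r_j)^{i\omega/\kappa_j}$. The Fourier transform of $\psi^j$ at $p\to\pm\infty$ has modulus proportional to $e^{\pm\pi\omega/2\kappa_j}$. Each horizon therefore contributes its Boltzmann factor $\Gamma=e^{-2\pi\omega/\kappa_j}$.

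### 3.2 Exact Solution

Consider the generating function

$$
\mathcal G(z)=\sum_{n\ge0}\frac{\Psi_nz^n}{c_1\cdots c_n},
$$

which is entire by Eq. (11). Since $c_n^2=q^{-n}-1$, Eq. (10) is equivalent to

$$
\mathcal G(z/q)=W(z)\mathcal G(z),\qquad W(z)=1+zL+z^2J .
$$

Iteration gives the general solution as a convergent product,

$$
\mathcal G(z)=W(qz)W(q^2z)W(q^3z)\cdots\Psi_0 .\tag{14}
$$

Put $z=-e^{-u}$, so that $1+z^2=-2z\cosh u$ and $1-z^2=-2z\sinh u$. Taking the Schur complement of the diagonal block, we find

$$
\det W=(-2z)^{N+1}\big[\cosh u-iK(\sinh u)\big]\prod_j(\sinh u-X_j)=\prod_{m=1}^{2N+2}\Big(1-\frac z{z_m}\Big).\tag{15}
$$

The last equality holds because $\det W$ is a polynomial with constant term $1$ and leading coefficient $\det J=(-1)^N$. In particular, $\prod_mz_m=(-1)^N$.

Writing $z_m=-e^{-u_m}$, the roots satisfy

$$
K(\sinh u_m)=-i\cosh u_m .\tag{16}
$$

They are the complex points of the classical orbit $p=\omega/w(r)$ at which $F=0$. As $K$ is a real function, the set of roots is invariant under $u\to i\pi-\bar u$, modulo $2\pi i$.

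We introduce the functions

$$
\Theta(u)=\sum_{l\in\mathbb Z}e^{-\epsilon l^2/2+lu},\qquad
\vartheta(u)=\sinh\frac u2\prod_{s\ge1}(1-q^se^u)(1-q^se^{-u}),
$$

$$
E(u)=\prod_{m=1}^{2N+2}\vartheta(u-u_m).\tag{17}
$$

Here $\Theta$ is even and $\vartheta$ is odd, while $\Theta$ and $E$ have period $2\pi i$.

The amplitudes can be extracted from $\mathcal G$ at large argument. We have $c_1\cdots c_n=q^{-n(n+1)/4}\prod_{s\le n}(1-q^s)^{1/2}$. Insert this and Eq. (11) into the series, set $n+1=l+2k$, and let $k\to\infty$ through even integers. The terms are dominated by a constant times $q^{l^2/4}|z|^l$, so

$$
q^{k^2-k}z^{1-2k}\,\mathcal G(q^{-k}z)\longrightarrow \text{const}\times
\begin{pmatrix}A_+\Theta(u+i\pi)+A_-\Theta(u)\\[2pt] B_j^+\Theta(u+\tfrac{i\pi}2)+B_j^-\Theta(u-\tfrac{i\pi}2)\end{pmatrix}.\tag{18}
$$

The lower entry stands for $N$ rows, and the constant is nonzero.

Both sides of Eq. (18) are linear maps of $\Psi_0$, and we compare their determinants. By Eqs. (14) and (15), the determinant on the left is

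$$
\big(q^{k^2-k}z^{1-2k}\big)^{N+1}\prod_m\ \prod_{s\ge1-k}\big(1-q^sz/z_m\big).
$$

For the factors with $s<0$ we use

$$
\prod_{s=1}^{k-1}(1-q^{-s}y)=(-y)^{k-1}q^{-k(k-1)/2}\prod_{s=1}^{k-1}(1-q^s/y).
$$

The overall powers of $q$ cancel, and the limit is

$$
(-1)^Nz^{-N-1}\prod_m2e^{-(u-u_m)/2}\,\vartheta(u-u_m).
$$

This is a nonzero constant times $E(u)$.

On the right, let $R_\pm(u)$ be the determinant whose first row is the linear form $A_\pm$ and whose other rows are those of Eq. (18). For some $c\ne0$ we have shown that

$$
\Theta(u+i\pi)R_+(u)+\Theta(u)R_-(u)=c\,E(u).\tag{19}
$$

For $N=0$, this is the familiar connection formula for $q^{-1}$-Hermite polynomials; see [21].

The reflection $u\to i\pi-u$ leaves both $\Theta(u\pm i\pi/2)$ unchanged, and hence also $R_\pm$. It exchanges $\Theta(u)$ and $\Theta(u+i\pi)$. Equation (19) and its reflection can therefore be solved for $R_-$:

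$$
R_-(u)=c\,\frac{\Theta(u)E(u)-\Theta(u+i\pi)E(i\pi-u)}{\Theta(u)^2-\Theta(u+i\pi)^2}.
$$

The singularities of this quotient are removable, since $R_-$ is entire. By its definition, $R_-$ vanishes precisely when the linear conditions (13) have a nonzero solution with $\rho=\rho(u)$, where $\rho(u)$ is the ratio below. This ratio is a nonconstant elliptic function, so it takes every value. All emission factors are thus given by

$$
\boxed{\begin{gathered}
\Gamma=|\rho(u)|^2,\qquad \rho(u)=-\frac{\Theta(u+i\pi/2)}{\Theta(u-i\pi/2)},\\[4pt]
\frac{\Theta(u)E(u)-\Theta(u+i\pi)E(i\pi-u)}{\Theta(u)^2-\Theta(u+i\pi)^2}=0 .
\end{gathered}}\tag{20}
$$

This holds for every frequency and every $0<ab<1$. The geometry enters only through the roots of the algebraic equation (16).

For the Schwarzschild metric, $N=1$ and $R_-=R_1\Theta(u+i\pi/2)+R_2\Theta(u-i\pi/2)$, so $\rho=R_2/R_1$. The two theta functions vanish respectively at $u_0=(\epsilon+i\pi)/2$ and at $\bar u_0$, where $\Theta(u)=\pm i\,\Theta(u+i\pi)$. Evaluating $R_-$ at these points gives the closed form

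$$
\Gamma=\left|\frac{E(u_0)+iE(-\bar u_0)}{E(\bar u_0)-iE(-u_0)}\right|^2 .\tag{21}
$$

### 3.3 Temperature and Entropy

We define the temperature by $T^{-1}=-\lim_{\omega\to0}\omega^{-1}\ln\Gamma$, on the branch belonging to $r_+$. For real $v$, put

$$
\delta(v)=\frac{\Theta(v+i\pi)}{\Theta(v)}\in(-1,1),\qquad \rho(v)=-e^{i\varphi(v)},
$$

where $\varphi$ is real. Poisson summation gives

$$
\Theta(u)=\sqrt{2\pi/\epsilon}\,\sum_{l\in\mathbb Z}e^{(u-2\pi il)^2/2\epsilon}.
$$

For fixed $H$ and $\epsilon\to0$, it follows that, uniformly on $|\operatorname{Im}u|\le H\epsilon$,

$$
\delta(u)=O(e^{-\pi^2/2\epsilon}),\qquad \rho(u)=-e^{i\pi u/\epsilon}\big[1+O(e^{-\pi^2/\epsilon})\big].\tag{22}
$$

We also need $\varphi'>0$ for every $\epsilon$. The function $\Theta$ satisfies $\Theta(u+\epsilon)=e^{u+\epsilon/2}\Theta(u)$, and its zeros are the simple ones at $i\pi+\epsilon/2+\epsilon\mathbb Z+2\pi i\mathbb Z$ [22]. So $\rho$ is elliptic of order two, with periods $2\epsilon$ and $2\pi i$. Its four critical points are the fixed points of $u\to i\pi-u$, none of which is real. Hence $\varphi'$ never vanishes. It is positive by Eq. (22) and continuity in $\epsilon$.

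Define $v_j$ and $v_0$ by $\sinh v_j=X_j$ and $\sinh v_0=-\lambda/(2\sigma)$, choosing them real when possible. At $a\omega=0$, the roots of Eq. (15) are

$$
v_j,\qquad i\pi-v_j,\qquad \pm(v_0+i\pi/2).\tag{23}
$$

The only real ones are the $v_j$ belonging to real $r_j$, and these are simple. Each continues to a root $u_j$ analytic in $a\omega$. To first order, Eq. (16) gives

$$
(u_j-v_j)\cosh v_j=-\frac{\nu_j}{\sinh v_0+i\cosh v_j},
$$

and therefore

$$
\operatorname{Im}u_j=\frac{ab\,\omega}{\kappa_j(1+b^2r_j^2)}+O(a^2\omega^2).\tag{24}
$$

Write $v=\operatorname{arsinh}(br_+/\sigma)$, and let $u_+$ be the root that continues $v$. In this subsection we exclude the nongeneric coincidence $v_j-v\in2\epsilon\mathbb Z$ for another real zero $r_j$.

At $\omega=0$, the function $E$ factorizes as $E=e_0e_1$, where

$$
e_1(u)=\prod_j\vartheta(u-v_j)\,\vartheta(u+v_j-i\pi)=e_1(i\pi-u),
$$

and $e_0$ contains the last two roots in Eq. (23). Equation (19) with $N=0$ expresses $e_0$ as a combination of $\Theta(u)$ and $\Theta(u+i\pi)$. Its zero at $v_0+i\pi/2$ fixes this combination:

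$$
e_0(u)\propto\Theta(u)+\rho_0\,\Theta(u+i\pi),\qquad \rho_0=\rho(v_0),\qquad |\rho_0|=1 .
$$

Thus $R_-\propto e_1$ at $\omega=0$. Its zero at $v$ is simple, so for small $\omega$ Eq. (20) has exactly one solution near $v$.

Near this point, $E(u)$ vanishes only at $u_+$, and $E(i\pi-u)$ only at $\bar u_+$. Equation (20) therefore takes the form $u-u_+=\tau\,(u-\bar u_+)$, with

$$
\tau\to\tau_0=\frac{\delta(\delta+\rho_0)}{1+\rho_0\delta}\quad\text{as }\omega\to0,\qquad \delta=\delta(v).
$$

Using $|\tau_0|=|\delta|$ and $1-\tau_0=(1-\delta^2)/(1+\rho_0\delta)$, we find

$$
\frac{\operatorname{Im}u}{\operatorname{Im}u_+}=\operatorname{Re}\frac{1+\tau}{1-\tau}\longrightarrow\frac{|1+\rho_0\delta|^2}{1-\delta^2}.
$$

Finally, $-\ln\Gamma=2\varphi'(v)\operatorname{Im}u\,[1+o(1)]$. Together with Eq. (24), this gives the exact temperature

$$
\boxed{T=\frac{\kappa}{2\pi}\,(1+b^2r_+^2)\,\frac{\operatorname{artanh}(ab)}{ab}\,\frac1{\mathcal N(v)},\qquad
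\mathcal N(v)=\frac{\epsilon\,\varphi'(v)}{\pi}\,\frac{|1+\rho_0\delta(v)|^2}{1-\delta(v)^2}.}\tag{25}
$$

The function $\mathcal N$ is positive, continuous and $2\epsilon$-periodic. It therefore lies between two positive constants that do not depend on the black hole. By Eq. (22) and Cauchy's estimate for $\varphi'$,

$$
\mathcal N=1+O(e^{-\pi^2/2\epsilon})\qquad\text{uniformly in }r_+ .\tag{26}
$$

No power of $a/r_+$ appears in the temperature, even when $r_+$ is comparable to $a$. Moreover, $T$ can approach zero only if $\kappa$ does. In contrast, the temperatures of [7, 12, 15] come from a square root that becomes complex at $r_+\sim a$, and this is the usual argument for a remnant. The mode equation with the corresponding commutator has no such endpoint.

The first law $dS=dM/T$ and Eq. (3) give, up to an additive constant,

$$
S=2\pi\xi\int_0^{r_+}\frac{\mathcal N\,r\,dr}{1+b^2r^2}
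=\frac{\pi\xi}{b^2}\ln(1+b^2r_+^2)\,\big[1+O(e^{-\pi^2/2\epsilon})\big].\tag{27}
$$

As $a\to0$, we recover the forms of the temperature and the Rényi entropy inferred from the minimal momentum inequality in [8, 9]. If also $b\to0$, then $T=\kappa/2\pi$ and $S=\pi r_+^2$. The undeformed temperature $1/(4\pi r_+)$ used in [15] agrees with this only when $Q=\tilde\Lambda r_+^4$.

### 3.4 Heat Capacity

For small $ab$ we drop the exponentially small terms in $\mathcal N$ and its derivative. Then

$$
T=\frac{(1+b^2r_+^2)(r_+^2+Q-\tilde\Lambda r_+^4)}{4\pi\xi\,r_+^3},
$$

and the heat capacity is

$$
C=\frac{dM}{dT}=\frac{2\pi\xi\,r_+^2\,(r_+^2+Q-\tilde\Lambda r_+^4)}{(b^2-\tilde\Lambda)r_+^4-(1+b^2Q)r_+^2-3Q-3b^2\tilde\Lambda r_+^6}.\tag{28}
$$

For $\Lambda=0$ and $Q\ge0$, it changes sign once, from negative to positive, at

$$
r_+^2=\frac{1+b^2Q+\sqrt{(1+b^2Q)^2+12b^2Q}}{2b^2}.
$$

This radius does not depend on $a$. For $Q=\Lambda=0$ and $b\to0$, Eq. (28) gives the Schwarzschild value $-2\pi r_+^2$.

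### 3.5 Tunneling Process

We now evaluate Eq. (20) at finite frequency. Fix the geometry, $b$ and $\omega$, and let $a\to0$. The coincidences excluded in Section 3.3 are allowed here.

By Eq. (24), the roots $u_j$ belonging to real zeros lie in $|\operatorname{Im}u|\le(H-1)\epsilon$ for some fixed $H$. Choose all roots with $|\operatorname{Im}u_m|\le\pi$. By Eq. (23), the remaining roots stay bounded and away from the real axis.

Jacobi's imaginary transformation [22] reads

$$
\vartheta(u)=\text{const}\times e^{u^2/4\epsilon}\sin\frac{\pi u}{2\epsilon}\prod_{s\ge1}\Big(1-2e^{-2\pi^2s/\epsilon}\cos\frac{\pi u}{\epsilon}+e^{-4\pi^2s/\epsilon}\Big).
$$

On the rectangle $|\operatorname{Im}u|\le H\epsilon$, $|\operatorname{Re}u-v|\le1$, it implies

$$
E(u)=U(u)\prod_{r_j\ \rm real}\sin\frac{\pi(u-u_j)}{2\epsilon},
$$

where $U$ has no zeros and $U'/U=O(1/\epsilon)$. Indeed, each Gaussian contributes $O(1/\epsilon)$ to the logarithmic derivative. Each remaining sine contributes $\pi/2\epsilon$ times a bounded cotangent, and the infinite products contribute exponentially small terms.

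Integrating along the segment from $u$ to $\bar u$ shows that $U(\bar u)/U(u)$ is bounded. The displayed sines are bounded too, and the symmetry of the roots gives $|E(i\pi-u)|=|E(\bar u)|$. By Eq. (22), Eq. (20) becomes

$$
\prod_{r_j\ \rm real}\sin\frac{\pi(u-u_j)}{2\epsilon}=\frac{\delta(u)E(i\pi-u)}{U(u)}=O(e^{-\pi^2/2\epsilon}).\tag{29}
$$

Surround the points $u_j+2\epsilon\mathbb Z$ by discs of radius $d=d_0\,\epsilon\,e^{-\pi^2/2N\epsilon}$. Outside these discs the left side has modulus at least $(d/\epsilon)^N$, because $|\sin y|\ge(2/\pi)\operatorname{dist}(y,\pi\mathbb Z)$. For a large enough constant $d_0$, this exceeds the modulus of the right side.

All solutions in the rectangle therefore lie in the discs. By Rouché's theorem, each connected group of discs inside the rectangle contains as many solutions as centers. A group has at most $N$ discs, so there is a solution $u=u_++O(d)$. Equation (22) now gives

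$$
\boxed{\Gamma=\exp\left[-\frac{2\pi}{\operatorname{artanh}(ab)}\,\operatorname{Im}\operatorname{arsinh}\frac{b\,r_*}{\sigma}\right]\Big[1+O\big(e^{-\pi^2/2N\epsilon}\big)\Big].}\tag{30}
$$

By Eq. (16), $r_*=(\sigma/b)\sinh u_+$ is the solution near $r_+$ of

$$
w(r_*)=a\omega\,h_+(r_*),\qquad h_\pm(r)=\frac{\lambda/2\pm i\sqrt{\sigma^2+b^2r^2}}{1+b^2r^2}.\tag{31}
$$

The same argument applies to the other real zeros. The exponent depends only on the metric near the horizon in question. The coupling between horizons thus changes their emission factors by less than any power of $a$.

To compare with the WKB literature, we expand Eq. (30). Since $F=(1+b^2r^2)(1-aph_+)(1-aph_-)$, we have

$$
\frac1F=\sum_{n\ge1}F_n(r)(ap)^{n-1},\qquad F_n=\frac{h_+^n-h_-^n}{2i\sqrt{\sigma^2+b^2r^2}}.
$$

Lagrange inversion of Eq. (31), convergent for small $a\omega$, gives

$$
u_+=v+\sum_{n\ge1}\frac{(a\omega)^n}{n}\operatorname*{Res}_{r=r_+}\frac{b\,h_+^n}{w^n\sqrt{\sigma^2+b^2r^2}} .
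$$

Taking the imaginary part, we obtain, up to the error in Eq. (30),

$$
-\ln\Gamma=2\pi\xi\sum_{n\ge1}\frac{a^{n-1}\omega^n}{n}\operatorname*{Res}_{r=r_+}\frac{F_n}{w^n}
=\frac{\xi}{i}\oint dr\int_0^{\omega/w(r)}\frac{dp}{F(r,p)} .\tag{32}
$$

The contour is a small fixed circle around $r_+$. The integral is the classical action of the deformed bracket, and all perturbative corrections to it sum to the factor $\xi$.

In [12, 15] the integrand is instead multiplied by $F$, with $p$ replaced by the energy. Equation (32) shows that one must divide by $F$ and keep the blueshifted momentum, which produces poles of every order. For example, the Schwarzschild metric has $\operatorname{Res}w^{-n}=4Mn\,2^{n-1}$, and the limit $b\to0$ of Eq. (32) is

$$
-\ln\Gamma=\frac{8\pi M\omega}{1-2\lambda a\omega+4a^2\omega^2}.
$$

Finally, we include energy conservation. This last step uses the semiclassical prescription of [11] and is not part of the exact solution. The prescription replaces the upper limit in Eq. (32) by

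$$
p(r;M,\omega)=\int_0^\omega\frac{d\omega'}{w(r;M-\omega')}.
$$

The term $n=1$ then equals $S(M)-S(M-\omega)$, with the entropy of Eq. (27). As in [15], the correlation between two successive quanta is measured by

$$
\chi=\ln\Gamma(M,\omega_1+\omega_2)-\ln\Gamma(M,\omega_1)-\ln\Gamma(M-\omega_1,\omega_2).
$$

The momenta $p_1=p(r;M,\omega_1)$ and $p_2=p(r;M-\omega_1,\omega_2)$ add up to $p(r;M,\omega_1+\omega_2)$. For small energies we therefore have the convergent series

$$
\chi=i\xi\sum_{n\ge2}\frac{a^{n-1}}{n}\oint F_n\big[(p_1+p_2)^n-p_1^n-p_2^n\big]\,dr .\tag{33}
$$

With $F_2=\lambda/(1+b^2r^2)^2$, its leading term is

$$
\chi=\frac{2\pi\xi\lambda a\,\omega_1\omega_2}{\kappa^2(1+b^2r_+^2)^2}\left[\frac{f''(r_+)}{f'(r_+)}+\frac{4b^2r_+}{1+b^2r_+^2}\right]+O\big(\omega_1\omega_2(\omega_1+\omega_2)\big).\tag{34}
$$

Equation (33) vanishes identically at $a=0$, so a minimal momentum alone produces no such correlation. In particular, it reproduces the undeformed result $\chi=0$ [23], whereas the expression in [15] retains a term at $\ell_p=0$.

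## 4 Conclusion

We have solved the outgoing mode equation of a shift symmetric Horndeski black hole with the full commutator (5). The emission factors are given by Eq. (20) for every frequency and every $0<ab<1$. Their low-frequency limit is the temperature (25), in which the minimal length supplies only a bounded positive factor. The minimal radius suggested by the uncertainty inequality is absent. At finite frequency, the spectrum is determined to all orders by one complex point of the classical orbit, Eq. (30), and the mixing between horizons is exponentially small.

These results concern a test $s$-wave on a fixed metric, without the potential barrier, and with emission defined by Eq. (13). They do not exclude a remnant caused by quantum corrections to the geometry itself. Since the commutator is not covariant, the terms of higher order in $\omega$ refer to the slicing of Eq. (2). Back-reaction has been included only semiclassically, and its treatment at the operator level remains open.
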